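Below is a partial result. I did not prove the Minkowski and Alexandrov–Fenchel conjecture for nonconvex domains in dimension four and higher. The paper proves, in every dimension and for all indices, that a $C^{1,1}$ minimizer must be a ball. This reduces the conjecture to the existence of such a minimizer, which remains open. It also settles the $C^{1,1}$ equality case in $\mathbb R^3$, which Li and Li left open.

```latex
\documentclass[10pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\HH}{\mathcal H}
\newcommand{\dd}{\,{\rm d}}

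\title[Extremals without convexity]
{Extremals of the Minkowski and\\ Alexandrov--Fenchel inequalities without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Balls are conjectured to minimize the Alexandrov--Fenchel quotients among
$k$-convex domains, and the total absolute mean curvature among all domains of
given surface area. We prove, in every dimension and for every pair of indices,
that no other $C^{1,1}$ domain can be a minimizer. In fact, a domain which
cannot be improved by small inward perturbations satisfies the sharp inequality,
with equality only if it is a ball. The conjectures are therefore equivalent to
the existence of a $C^{1,1}$ minimizer, which we do not prove. In $\R^3$, where
the inequality is known, we obtain its equality case for $C^{1,1}$ surfaces.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega\subset\R^{n+1}$, $n\ge2$, be a smooth convex body. The
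Alexandrov--Fenchel inequalities for its quermassintegrals say that, for
$0\le l<k\le n-1$,
\begin{equation*}\tag{AF}\label{AF}
 W_l(\Omega)^{\frac1{n-l}}\le W_k(\Omega)^{\frac1{n-k}},
 \qquad
 W_j(\Omega)=\frac1{|\Sn|}\int_{\partial\Omega}|p_j|\dd\HH^n;
\end{equation*}
see~\cite[Chapter~7]{Sch14}. Here $p_j=\binom nj^{-1}\sigma_j$ is the normalized
elementary symmetric function of the principal curvatures, and $p_0=1$. In terms
of the mean curvature $H=np_1$, the case $(k,l)=(1,0)$ is Minkowski's inequality
\begin{equation*}\tag{M}\label{M}
 \int_{\partial\Omega}|H|\dd\HH^n
 \ge n\,|\Sn|^{\frac1n}\,\HH^n(\partial\Omega)^{\frac{n-1}n}.
\end{equation*}

\smallskip

We are concerned with nonconvex sets. By a \emph{domain} we mean a nonempty
bounded open set with $C^{1,1}$ boundary, not necessarily connected. Its outer
normal $\nu$ is Lipschitz, so that the shape operator $A=D\nu$ is bounded and
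defined almost everywhere. A domain is \emph{$k$-convex} if $A$ belongs almost
everywhere to
$$
 \overline\Gamma_k=\big\{S\text{ symmetric}:\ p_1(S)\ge0,\dots,p_k(S)\ge0\big\}.
$$
This is a convex cone which contains the nonnegative matrices;
see~\cite[Section~1]{CNS85}. It is a long-standing problem whether \eqref{AF}
holds for all $k$-convex domains; see~\cite{Tru94} and the discussion of that
paper in~\cite{GL09}. A companion problem is whether \eqref{M} holds for all
domains~\cite{DHMT16,FM26}.

Guan and Li~\cite{GL09} proved \eqref{AF} for smooth $k$-convex domains which
are star-shaped. Huisken proved \eqref{M} for outward minimizing domains;
see~\cite{FS14,AFM22}. With a smaller constant, \eqref{M} holds in general by
Brendle's Sobolev inequality~\cite{Bre21}, and Chang and Wang~\cite{CW13}
obtained nonsharp versions of \eqref{AF} for $(k+1)$-convex domains. Very
recently, \eqref{M} was established for all smooth domains of $\R^3$ by Li and
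Li~\cite{LL26a} and by Fogagnolo and Mazzieri~\cite{FM26}; see also Luo and
Wei~\cite{LW26}. Li and Li~\cite{LL26b} also treated $(k,l)=(n-1,n-2)$ for
strictly $(n-1)$-convex hypersurfaces diffeomorphic to a sphere. For $n\ge3$,
inequality \eqref{M} is open even when $H\ge0$; see~\cite[Section~1]{FM26}.

\smallskip

Both problems ask for the infimum of the scale invariant quotient
$$
 Q(\Omega)=W_k(\Omega)^{\frac1{n-k}}\,W_l(\Omega)^{-\frac1{n-l}},
$$
which equals $1$ on balls. The first step of a variational approach is to
identify the possible minimizers. The difficulty comes from the set
$\{p_k=0\}$. There the constraint is active, or the integrand $|H|$ is not
differentiable, and the Euler--Lagrange equation contains an unknown multiplier.
For $k=1$, for instance, a minimizer might contain large unstable minimal pieces
of arbitrary topology.

Here we carry out this step for all $n$, $k$ and $l$: a minimizer must be a
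ball. Nothing is assumed about the set $\{p_k=0\}$, and the curvature is allowed
to jump, as one expects in a problem with a free boundary. We do \emph{not}
prove that a minimizer exists. We have no curvature bound for minimizing
sequences, which might develop edges or unbounded topology. Thus \eqref{AF} and
\eqref{M} remain open in general for $n\ge3$, and our result shows that existence
in $C^{1,1}$ is all that is missing.

\smallskip

The proof uses only the points at which the boundary is strictly convex. Near
almost every such point we remove a small cap, by means of a regularized maximum
with a paraboloid. This respects the constraint even if $\{p_k=0\}$ accumulates
at the point, and it yields a pointwise inequality with no multiplier. We then
use the fact that the Gauss map sends the contact set with the convex hull onto
the sphere. The idea of applying this fact to an extremal set is due to
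Almgren~\cite{Alm86}, who used it for the isoperimetric problem; see also
Kleiner~\cite{Kle92}. In those works the first variation bounds the mean
curvature, and hence the Gauss curvature. In our problem it bounds only a quotient of
curvatures. This is enough to compare the Gauss curvature with the density
of~$W_k$, with the sharp constant.

\medskip
\section{The extremals}

Throughout this section, \emph{admissible} has one of two meanings, fixed once
and for all:
\begin{itemize}
\item[(a)] $0\le l<k\le n-1$, and the admissible domains are the $k$-convex ones;
\item[(b)] $(k,l)=(1,0)$, and all domains are admissible.
\end{itemize}
An admissible domain $\Omega$ is an \emph{inner local minimizer} if
$Q(\Omega')\ge Q(\Omega)$ for every admissible $\Omega'\subset\Omega$ whose
boundary is sufficiently close to $\partial\Omega$ in $C^{1,1}$.

\begin{theorem}\label{thm_main}
Let $n\ge2$, and let $\Omega\subset\R^{n+1}$ be an inner local minimizer, in
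either of the settings {\rm(a)} and {\rm(b)}. Then
$$
 Q(\Omega)\ge1,
$$
with equality if and only if $\Omega$ is a ball.
\end{theorem}

\begin{corollary}\label{cor_main}
In either setting, exactly one of the following alternatives holds.
\begin{itemize}
\item[(i)] Every admissible domain satisfies $Q\ge1$, with equality only for balls.
\item[(ii)] The infimum of $Q$ is smaller than $1$ and is not attained, and there
is no inner local minimizer with $Q<1$.
\end{itemize}
For $n=2$ the first alternative holds. That is, round spheres are the only
$C^{1,1}$ boundaries in $\R^3$ which minimize $\int|H|$ for given area.
\end{corollary}

For $n=2$, the minimization problem was posed in the class $C^{1,1}$
in~\cite{DHMT16}. The inequality in this class is proved in~\cite{LL26a}, where
the equality case is obtained only for smooth surfaces.

\smallskip

The proof rests on three lemmas. The first two are local. Let $B\subset\R^n$ be
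a ball centered at the origin and let $v\in C^{1,1}(\overline B)$. The principal
curvatures of the set $\{(y,z):z>v(y)\}$ are the eigenvalues of the symmetric
matrix
$$
 A[v]=a(\nabla v)\,D^2v\,a(\nabla v),
 \qquad
 a(\eta)=(1+|\eta|^2)^{-\frac14}(I+\eta\otimes\eta)^{-\frac12}.
$$
We write
$$
 J[v]=\sqrt{1+|\nabla v|^2},
 \qquad
 I_j(v)=\int_B p_j(A[v])\,J[v]\dd y.
$$

\begin{lemma}\label{lem_var}
Let $0\le j\le n-1$. If $u,w\in C^{1,1}(\overline B)$ and $w$ has compact support
in $B$, then
\begin{equation}\label{eq_var}
 \left.\frac{\rm d}{{\rm d}t}I_j(u+tw)\right|_{t=0}
 =-(n-j)\int_B p_{j+1}(A[u])\,w\dd y.
\end{equation}
Moreover, every domain $\Omega$ satisfies
\begin{equation}\label{eq_dil}
 \int_{\partial\Omega}p_j\dd\HH^n
 =\int_{\partial\Omega}p_{j+1}\;x\cdot\nu\dd\HH^n .
\end{equation}
\end{lemma}
\begin{proof}
The graph of $u+tw$ moves with outer normal speed $-w/J[u+tw]$. For smooth $u$
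and $w$, Reilly's first variation formula~\cite{Rei73} therefore gives
$$
 I_j(u+tw)-I_j(u)=-(n-j)\int_0^t\int_B p_{j+1}(A[u+\tau w])\,w\dd y\dd\tau .
$$
Under mollification, $C^{1,1}$ functions converge in $C^1$ and their Hessians
converge boundedly almost everywhere. Hence the identity holds for $C^{1,1}$
data. The inner integral is continuous in~$\tau$, and \eqref{eq_var} follows.

For smooth domains, \eqref{eq_dil} is the Hsiung--Minkowski formula~\cite{Hsi54},
that is, the first variation along dilations. The general case follows by
approximating $\partial\Omega$ with smooth hypersurfaces in $C^1$ and in
$W^{2,q}$ for all finite $q$.
\end{proof}

We now construct the perturbation. Fix a smooth convex function
$\beta:\R\to[0,\infty)$ such that $0\le\beta'\le1$, and $\beta(s)=0$ if and only
if $s\le0$.

\begin{lemma}\label{lem_cap}
Let $u\in C^{1,1}(\overline B)$ satisfy $u(0)=0$ and $\nabla u(0)=0$. Assume that
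$\nabla u$ is differentiable at $0$ and that $D^2u(0)$ is positive definite. Then
there exist $\varepsilon>0$ and, for all small $r>0$, nonnegative functions
$w_r\in C^{1,1}$ with compact support in $B_{2r}$, such that
\begin{equation}\label{eq_blow}
 r^{-2}w_r(ry)\longrightarrow\varepsilon\,\beta(1-|y|^2)
 \quad\text{uniformly in $B_2$ as $r\to0$},
\end{equation}
and with the following property. For every $t\in[0,1]$ there is a function
$\theta:B\to[0,1]$ such that, almost everywhere,
\begin{equation}\label{eq_cap}
 A[u+tw_r]\ge(1-\theta)A[u],
 \qquad
 (1-\theta)J[u+tw_r]\le J[u].
\end{equation}
\end{lemma}
\begin{proof}
Let $S=D^2u(0)$ and choose $\varepsilon>0$ with $S\ge4\varepsilon I$. In $B_{2r}$
set
$$
 q(y)=\tfrac12\,Sy\cdot y+\varepsilon(r^2-|y|^2),
 \qquad
 g=\frac{q-u}{\varepsilon r^2},
 \qquad
 w_r=\varepsilon r^2\beta(g).
$$
Since $u(y)=\frac12Sy\cdot y+o(|y|^2)$, we have $g(ry)\to1-|y|^2$ uniformly in
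$B_2$. This proves \eqref{eq_blow}. It also shows that $w_r=0$ in
$B_{2r}\setminus B_{3r/2}$ for small $r$, so we may extend $w_r$ by zero.

Let $v=u+tw_r$. Outside $B_{2r}$ we take $\theta=0$, and inside we take
$\theta=t\beta'(g)$. Below, $C$ depends only on $n$ and on the $C^{1,1}$ norm of
$u$. In $B_{2r}$ we have $\nabla v=\nabla u+\theta\,\nabla(q-u)$, and so
\begin{equation}\label{eq_grad}
 |\nabla u|+|\nabla v|\le Cr,
 \qquad
 |\nabla v-\nabla u|\le Cr\theta .
\end{equation}
As $\beta$ is convex and $D^2q\ge2\varepsilon I$,
$$
 D^2v=(1-\theta)D^2u+\theta D^2q
      +t\varepsilon r^2\beta''(g)\,\nabla g\otimes\nabla g
 \ \ge\ (1-\theta)D^2u+2\varepsilon\theta I .
$$
We multiply on both sides by $a(\nabla v)$. By \eqref{eq_grad}, for small $r$ we
have $a(\nabla v)^2\ge\frac12I$ and $|a(\nabla v)-a(\nabla u)|\le Cr\theta$.
Since $D^2u$ is bounded,
$$
 A[v]\ge(1-\theta)A[u]+\theta(\varepsilon-Cr)I .
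$$
This gives the first inequality in \eqref{eq_cap} once $Cr\le\varepsilon$.
Finally, $J[v]\le J[u]+Cr\theta\le(1+\theta)J[u]$ for small $r$, which gives the
second one.
\end{proof}

For a domain $\Omega$, let $K$ be the convex hull of $\overline\Omega$, let
$h(\xi)=\max_{x\in K}x\cdot\xi$ be its support function, and define
$$
 G=\big\{x\in\partial\Omega\cap\partial K:\
 \nu\text{ is differentiable at $x$ and }A(x)>0\big\}.
$$
The next lemma is standard; we include the proof because $\partial\Omega$ is only
of class $C^{1,1}$.

\begin{lemma}\label{lem_gauss}
We have $x\cdot\nu=h(\nu)$ on $G$, and
\begin{equation}\label{eq_gauss}
 \int_G f(\nu)\,p_n\dd\HH^n=\int_{\Sn}f\dd\HH^n
\end{equation}
for every bounded Borel function $f$ on $\Sn$. If, for some $R>0$,
\begin{equation}\label{eq_round}
 p_{n-1}=R\,p_n\quad\text{a.e.\ on }G,
 \qquad
 \int_{\Sn}h\dd\HH^n=R\,|\Sn|,
\end{equation}
then $K$ is a ball.
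\end{lemma}
\begin{proof}
At a point $x\in\partial\Omega\cap\partial K$, a supporting hyperplane of $K$ is
tangent to $\partial\Omega$. Hence $x\cdot\nu(x)=h(\nu(x))$, and $A(x)\ge0$
whenever it exists. Conversely, for $\xi\in\Sn$, each maximum point of
$x\cdot\xi$ on $\overline\Omega$ lies in $\partial\Omega\cap\partial K$ and has
normal $\xi$. If $h$ is differentiable at $\xi$, which is the case for almost
every $\xi$, this point is unique and equals $\nabla h(\xi)$. The Jacobian of the
Lipschitz map $\nu$ on $\partial\Omega\cap\partial K$ is $p_n$, and it vanishes
almost everywhere outside $G$. Thus \eqref{eq_gauss} follows from the area
formula.

Assume now \eqref{eq_round}. By \eqref{eq_gauss}, and since $\nu$ maps null sets
to null sets, for almost every $\xi\in\Sn$ the point $x=\nabla h(\xi)$ belongs to
$G$ and satisfies $p_{n-1}(x)=Rp_n(x)$. By Alexandrov's theorem we may also
assume that $\nabla h$ is differentiable at $\xi$, relative to its domain.
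Differentiating the identity $\nu(\nabla h(\xi))=\xi$ along the sphere, we get
$D^2h(\xi)=A(x)^{-1}$ on $\xi^\perp$. Consequently,
$$
 \operatorname{tr}D^2h(\xi)=n\,\frac{p_{n-1}(x)}{p_n(x)}=nR .
$$
Since $h$ is convex and one-homogeneous, $\Delta_{\Sn}h+nh$ is a nonnegative
measure on $\Sn$, and we have just shown that its absolutely continuous part has
density $nR$. Its total mass is $n\int_{\Sn}h=nR\,|\Sn|$, so it has no singular
part. Therefore $(\Delta_{\Sn}+n)(h-R)=0$. This means that $h-R$ is the
restriction of a linear function, that is, $K$ is a ball of radius $R$.
\end{proof}

\smallskip

We can now prove the main result.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Write $\Sigma=\partial\Omega$ and $W_j=W_j(\Omega)$. By \eqref{eq_gauss}, the set
$G$ has positive measure, so $W_k$ and $W_l$ are positive. Define $R>0$ by
\begin{equation}\label{eq_R}
 W_l=R^{k-l}\,W_k .
\end{equation}

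\smallskip
\noindent\textit{Step 1: The first variation at convex points.}
We claim that
\begin{equation}\label{eq_EL}
 p_{k+1}\le R^{l-k}\,p_{l+1}
 \quad\text{a.e.\ on }\{x\in\Sigma:A(x)>0\}.
\end{equation}
Equivalently, the bounded function $F=p_{k+1}/W_k-p_{l+1}/W_l$ is nonpositive
almost everywhere on this set. Let $x_0$ be a Lebesgue point of $F$ at which
$\nu$ is differentiable and $A(x_0)>0$. After a rigid motion, $x_0=0$ and
$\Omega$ coincides near $0$ with $\{z>u(y)\}$, where $u$ is as in
Lemma~\ref{lem_cap}. Fix a small $r$ and let $\Omega_t\subset\Omega$ be the domain
obtained by replacing $u$ with $v_t=u+tw_r$. Then
$\partial\Omega_t\to\Sigma$ in $C^{1,1}$ as $t\downarrow0$.

In setting (a), the first inequality in \eqref{eq_cap} shows that $A[v_t]$ is the
sum of an element of $\overline\Gamma_k$ and a nonnegative matrix. Hence
$\Omega_t$ is $k$-convex, and the absolute values in $W_k(\Omega_t)$ and
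$W_l(\Omega_t)$ can be dropped. In setting (b), taking traces in \eqref{eq_cap}
we find that the negative part of the mean curvature satisfies
$$
 p_1(A[v_t])^-\,J[v_t]\le(1-\theta)\,p_1(A[u])^-\,J[v_t]\le p_1(A[u])^-\,J[u],
$$
and we recall that $|p_1|=p_1+2p_1^-$. In both settings, therefore, $\Omega_t$ is
admissible and
$$
 W_k(\Omega_t)\le W_k+\frac{I_k(v_t)-I_k(u)}{|\Sn|},
 \qquad
 W_l(\Omega_t)=W_l+\frac{I_l(v_t)-I_l(u)}{|\Sn|}.
$$
By minimality and \eqref{eq_var},
$$
 0\le\limsup_{t\downarrow0}\frac1t\log\frac{Q(\Omega_t)}{Q(\Omega)}
 \le-\frac1{|\Sn|}\int_{B_{2r}}F(y,u(y))\,w_r(y)\dd y .
$$
We divide by $r^{n+2}$ and let $r\to0$. Since $x_0$ is a Lebesgue point,
\eqref{eq_blow} gives
$$
 F(x_0)\int_{B_1}\beta(1-|y|^2)\dd y\le0,
$$
and \eqref{eq_EL} is proved.

\smallskip
\noindent\textit{Step 2: The inequality.}
On $G$ set $\rho_j=p_j/p_{j-1}$. Newton's inequalities~\cite[Theorem~51]{HLP52}
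state that
$$
 \rho_1\ge\rho_2\ge\dots\ge\rho_n>0,
$$
and that each inequality is strict unless $A$ is a multiple of the identity. By
\eqref{eq_EL}, almost everywhere on $G$,
\begin{equation}\label{eq_ratios}
 \rho_{k+1}^{\,k-l}\le\rho_{l+2}\cdots\rho_{k+1}
 =\frac{p_{k+1}}{p_{l+1}}\le R^{l-k}.
\end{equation}
Thus $\rho_j\le1/R$ for all $j\ge k+1$, and
\begin{equation}\label{eq_point}
 p_n=\rho_{k+1}\cdots\rho_n\;p_k\le R^{k-n}p_k
 \quad\text{a.e.\ on }G .
\end{equation}
Using \eqref{eq_gauss} with $f=1$, we obtain
\begin{equation}\label{eq_chain}
 1=\frac1{|\Sn|}\int_Gp_n\dd\HH^n
 \le\frac{R^{k-n}}{|\Sn|}\int_Gp_k\dd\HH^n
 \le R^{k-n}W_k .
\end{equation}
Hence $R\le W_k^{1/(n-k)}$, and \eqref{eq_R} yields
$W_l\le W_k^{(n-l)/(n-k)}$. This is $Q(\Omega)\ge1$.

\smallskip
\noindent\textit{Step 3: The equality case.}
Assume that $Q(\Omega)=1$. Then $W_k=R^{n-k}$ and $W_l=R^{n-l}$ by \eqref{eq_R},
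so both inequalities in \eqref{eq_chain} are equalities. It follows that
\begin{equation}\label{eq_equal}
 p_k=0\quad\text{a.e.\ on }\Sigma\setminus G,
 \qquad
 \rho_{k+1}=\dots=\rho_n=\frac1R\quad\text{a.e.\ on }G .
\end{equation}

We first show that
\begin{equation}\label{eq_Wk1}
 W_{k-1}=R^{n-k+1}.
\end{equation}
For $l=k-1$ this is already known, so let $l\le k-2$. The product in
\eqref{eq_ratios} then contains $\rho_k$, and all its factors are at least
$\rho_{k+1}=1/R$. Hence $\rho_k=\rho_{k+1}$, and so $A=I/R$ almost everywhere on
$G$. By \eqref{eq_gauss},
\begin{equation}\label{eq_G}
 \int_Gp_j\dd\HH^n=R^{n-j}|\Sn|,\qquad 0\le j\le n .
\end{equation}
Since $W_l=R^{n-l}$, the integral of $p_l\ge0$ over $\Sigma\setminus G$ vanishes.
If $l=0$, this set is negligible. If $l\ge1$, Maclaurin's inequality
$0\le p_{k-1}\le p_l^{(k-1)/l}$, which is valid in $\overline\Gamma_k$, shows that
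$p_{k-1}=0$ almost everywhere on it. In both cases \eqref{eq_Wk1} follows from
\eqref{eq_G}.

By \eqref{eq_equal} we have $p_k=R^{n-k}p_n$ almost everywhere on $G$. We now
combine \eqref{eq_Wk1} with the dilation identity \eqref{eq_dil} and with
Lemma~\ref{lem_gauss}:
$$
 R^{n-k+1}|\Sn|
 =\int_\Sigma p_k\;x\cdot\nu\dd\HH^n
 =R^{n-k}\int_Gh(\nu)\,p_n\dd\HH^n
 =R^{n-k}\int_{\Sn}h\dd\HH^n .
$$
Together with $\rho_n=1/R$, this gives \eqref{eq_round}. Therefore $K$ is a ball.

Every point of the sphere $\partial K$ is an extreme point of $K$. It thus
belongs to $\overline\Omega$, and hence to $\Sigma$. So $\partial K$ is a
connected component of $\Sigma$. Suppose that $\Sigma'$ is another one. Applying
\eqref{eq_gauss} to the domain enclosed by $\Sigma'$, we see that $A$ is definite
on a subset of $\Sigma'$ of positive measure. There $p_k\ne0$, which contradicts
\eqref{eq_equal} because $\Sigma'\cap G=\emptyset$. Hence $\Sigma=\partial K$ and
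$\Omega$ is a ball. Conversely, $Q=1$ on balls.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_main}]
Balls are admissible, so $\inf Q\le1$. If $\inf Q=1$, every admissible domain
with $Q=1$ is a minimizer, and it is a ball by Theorem~\ref{thm_main}. If
$\inf Q<1$, the same theorem gives~(ii). Finally,
\cite[Proposition~9.8]{LL26a} states that
$\big(\int_\Sigma|H|\dd\HH^2\big)^2\ge16\pi\,\HH^2(\Sigma)$ for closed embedded
$C^{1,1}$ surfaces $\Sigma\subset\R^3$. This means that $\inf Q=1$ when $n=2$.
\end{proof}

\bigskip

\end{document}
```
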